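\documentclass[10pt,a4paper,fleqn]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ec}{\mathcal{E}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the second order error bound for Backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{CM} Crisan and Manolarakis proposed a trapezoidal discretization of Markovian BSDEs and estimated its error through Stratonovich--Taylor expansions. We give a short proof that uses no such expansion. The local error is read off from It\^o's formula, and it is propagated by Pythagoras' theorem and the Cauchy--Schwarz inequality in the plane. The theorem is false as printed in \cite{CM}. We prove it with three corrections and show by examples that none of them can be dropped. For a Lipschitz terminal condition we deduce the rate $1/n^2$, almost surely at every node before the terminal time, for both $Y$ and $Z$.
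\end{abstract}

\section{Introduction}

This note deals with the time discretization of the decoupled forward-backward system
\begin{equation}\label{fbsde}
\begin{split}
&X_t=X_0+\int_0^tV_0(X_s)\,ds+\sum_{j=1}^d\int_0^tV_j(X_s)\circ dW^j_s,\\
&Y_t=\Phi(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s,\qquad t\in[0,T],
\end{split}
\end{equation}
where $W$ is a $d$-dimensional Brownian motion on $(\Omega,\Fc,(\Fc_t),P)$ and $X_0$ is square integrable. Put
\[
L^0=\partial_t+V_0\cdot\nabla,\qquad L^j=V_j\cdot\nabla,\qquad L=(L^1,\dots,L^d),\qquad \G=L^0+\tfrac12\sum_{j=1}^dL^jL^j .
\]
By the work of Pardoux and Peng \cite{PP} and of Ma and Zhang \cite{MZ}, one has $Y_t=u(t,X_t)$ and $Z_t=Lu(t,X_t)$, where
\begin{equation}\label{pde}
\G u+f(t,x,u,Lu)=0,\qquad u(T,\cdot)=\Phi .
\end{equation}

Let $\pi=\{0=t_0<\dots<t_n=T\}$ be a partition with steps $\delta_i=t_i-t_{i-1}$. With equal steps, the Euler scheme of Bouchard and Touzi \cite{BT} and Zhang \cite{Z} converges at rate $1/n^{1/2}$, and Gobet and Labart \cite{GL} obtained the rate $1/n$ for smooth data. To reach $1/n^2$, Crisan and Manolarakis \cite{CM,CM14} combined the trapezoidal rule for $Y$ with a new Gaussian weight for $Z$. Let $(Y^\pi_i,Z^\pi_i)$ be the resulting approximation, and set
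\[
\Ec_i=|Y_{t_i}-Y^\pi_i|^2+\frac{\delta_{i+1}}{4d}\,|Z_{t_i}-Z^\pi_i|^2 .
\]
Their main result, Theorem 3.3 of \cite{CM}, is the bound\footnote{The expectations and the second constant are absent from the statement in \cite{CM}, but appear in its proof. Our comments concern the preprint \cite{CM} only.}
\begin{equation}\label{printed}
\max_{0\le i\le n-2}\E[\Ec_i]\le C\,\E[\Ec_{n-1}]+C\sum_{i=1}^{n-1}\delta_i^5\max_{\|\alpha\|=4,5}\|L^\alpha u(t_i,\cdot)\|_\infty^2 .
\end{equation}
Here $L^\alpha=L^{\alpha_1}\cdots L^{\alpha_l}$, and $\|\alpha\|$ is the length of $\alpha$ with zeros counted twice.

As printed, this statement is false, and we prove it with three corrections. Section \ref{sec:ex} shows that each is needed even after the other two have been made.
\begin{enumerate}
\item In the formula for $Z^\pi_i$ the driver must be multiplied by $\delta_{i+1}$, and not by $\delta_{i+1}/2$. This is known: see Chassagneux and Crisan \cite[Section 1.2.3]{CC}, and the algorithm in \cite{CG}.
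\item The derivative term must be enlarged. Theorem \ref{main} replaces it by an explicit quantity $M_i$, and Corollary \ref{nodes} shows that it is enough to add $1$ to the maximum over $\alpha$ in \eqref{printed}.
\item The constant cannot be the same for all partitions. Ours depends on $\pi$ only through an upper bound for
\begin{equation}\label{Lambda}
\Lambda=\sum_{i=0}^{n-1}\lambda_i,\qquad \lambda_i=\frac{(\delta_i+\delta_{i+1})^2}{\delta_{i+1}},\qquad \delta_0:=0 .
\end{equation}
If $\delta_i\le\kappa\delta_{i+1}$ for all $i$, then $\Lambda\le(1+\kappa)^2T$. So the constant is independent of $n$ for the uniform and graded partitions used in \cite{CM}. The argument given there also needs such a condition, because its Gronwall step exchanges the weight $\delta_{i+1}$ for $\delta_{i+2}$.
\end{enumerate}

The proof in \cite{CM} rests on Stratonovich--Taylor expansions and on moments of iterated integrals. The closest later work is \cite{CC}, which treats general Runge--Kutta schemes with smooth data by It\^o--Taylor expansions and a general mean square stability theorem. Related schemes are analysed with Malliavin calculus by Li, Yang and Zhao \cite{LYZ} and by Wang and Jia \cite{WJ}. In \cite{CM}, and still in \cite{WJ}, stability is obtained by squaring the error equations, applying Young's inequality with a free parameter, and tuning a combination of the results.

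Two observations shorten the argument. First, the process $Y_s+(s-t_i)f(s,X_s,Y_s,Z_s)$ has a drift of size $s-t_i$, so the local error of $Z$ comes from a single exact identity. Second, in a suitable norm the error at $t_{i+1}$ splits into two orthogonal parts, and the error at $t_i$ is bounded by an affine function of their lengths. The error equations are never squared and there is no parameter to choose.

We borrow from \cite{CC} the description of the weight by the moments of its kernel. Estimating $Z$ by a conditional variance is a standard device, used in \cite{GLW} and in \cite{CM}. The proof of the theorem is complete at the end of Section \ref{sec:one}, and Section \ref{sec:rate} draws its consequences.

\section{Preliminaries}

We work under the assumptions of \cite{CM}.
\begin{description}
\item[(A)] $V_0,\dots,V_d\in C_b^\infty(\R^d;\R^d)$, and $V=(V_1|\dots|V_d)$ is uniformly elliptic.
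\item[(B)] $f\in C_b^{[m/2],m}$, the first index referring to $t$ and the second to $(x,y,z)$.
\item[(C1)] $\Phi$ is Lipschitz continuous.
\item[(C2)] $\Phi\in C_b^m(\R^d)$.
\end{description}
Here $m$ is a fixed integer, large enough for Theorem \ref{reg} below. Note that (C2) implies (C1). We fix $K\ge1$ such that
\[
|f(t,x,y,z)-f(t,x,y',z')|\le K(|y-y'|+|z-z'|).
\]
All partitions have $n\ge2$ and $K\max_i\delta_i<1$, so that the implicit equations below are solved by contraction. We write
\[
\E_i=\E[\,\cdot\,|\Fc_{t_i}],\qquad \bar f(t,x)=f(t,x,u(t,x),Lu(t,x)),\qquad F_s=\bar f(s,X_s).
\]

\subsection{It\^o's formula and the weight}

In our notation It\^o's formula reads
\begin{equation}\label{ito}
d\phi(s,X_s)=\G\phi(s,X_s)\,ds+L\phi(s,X_s)\cdot dW_s .
\end{equation}
If $\G\phi$ and $L\phi$ are bounded and continuous, it gives
\begin{equation}\label{dynkin}
\frac{d}{ds}\,\E_i[\phi(s,X_s)]=\E_i[\G\phi(s,X_s)],\qquad s\ge t_i .
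\end{equation}
With $h=\delta_{i+1}$, the weight of \cite{CM} is the random vector
\[
\Zc_i=\int_{t_i}^{t_{i+1}}\psi(s-t_i)\,dW_s,\qquad \psi(s)=\frac4h-\frac{6s}{h^2}.
\]
Its kernel satisfies
\begin{equation}\label{moments}
\int_0^h\psi\,ds=1,\qquad\int_0^hs\,\psi\,ds=0,\qquad\int_0^h\psi^2\,ds=\frac4h,\qquad\text{and hence}\quad\int_0^h|\psi|\,ds\le2 .
\end{equation}
Given $\Fc_{t_i}$, the components of $\frac{\sqrt h}{2}\Zc_i$ are centred and orthonormal. By Bessel's inequality,
\begin{equation}\label{bessel}
|\E_i[U\Zc_i]|\le\frac2{\sqrt h}\,\E_i\big[|U-U'|^2\big]^{1/2}
\end{equation}
whenever $U,U'$ are square integrable and $U'$ is $\Fc_{t_i}$-measurable.

Like \cite{CM}, we take the regularity of $u$ from the literature. The following is the uniformly elliptic case of the derivative bounds in \cite{CD}. The letter $D$ denotes differentiation in $x$.

\begin{thm}[Crisan and Delarue \cite{CD}]\label{reg}
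Under (A), (B) and (C1), the function $u$ solves \eqref{pde} classically on $[0,T)\times\R^d$. Its spatial derivatives up to order five are continuous there, and
\[
\|D^{k+1}u(t,\cdot)\|_\infty\le C\,(T-t)^{-k/2},\qquad 0\le k\le4,\quad 0\le t<T .
\]
\end{thm}

By \eqref{pde}, the derivatives $\partial_t^jD^ku$ with $1\le2j+k\le5$ are then bounded and continuous on $[0,t_{n-1}]\times\R^d$. The next section uses only this qualitative fact, which justifies each application of \eqref{ito} and \eqref{dynkin}.

\section{One step discretization}\label{sec:one}

For $1\le i\le n-1$, with suprema taken over $[t_{i-1},t_i]\times\R^d$, let
\[
A_i=\sup\max\big(|\G^2Lu|,\,|\G L\bar f|,\,|L\G\bar f|\big),\qquad B_i=\sup|\G^2\bar f|,\qquad M_i=A_i+B_i .
\]
Since $\bar f=-\G u$, the three functions in $A_i$ are linear combinations of the $L^\alpha u$ with $\|\alpha\|=5$. We begin with the local errors.

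\begin{lemma}\label{local}
Let $0\le i\le n-2$ and $h=\delta_{i+1}$, and define
\[
r_i=Y_{t_i}-\E_i\big[Y_{t_{i+1}}+\tfrac h2(F_{t_i}+F_{t_{i+1}})\big],\qquad
\rho_i=Z_{t_i}-\E_i\big[(Y_{t_{i+1}}+hF_{t_{i+1}})\Zc_i\big].
\]
Then $|r_i|\le h^3B_{i+1}/12$ and $|\rho_i|\le4h^2A_{i+1}+h^{5/2}B_{i+1}$.
\end{lemma}

\begin{proof}
Shift time so that $t_i=0$, drop the index of $A$ and $B$, and evaluate all functions at $(s,X_s)$. By \eqref{fbsde}, $r_i$ is the error of the trapezoidal rule for $s\mapsto\E_i[F_s]$ on $[0,h]$. By \eqref{dynkin} the second derivative of this function is bounded by $B$, which proves the first claim.

For the second, \eqref{ito} gives
\[
d(Y_s+sF_s)=s\,\G\bar f\,ds+(Lu+sL\bar f)\cdot dW_s .
\]
Integrate, multiply by $\Zc_i$ and use the It\^o isometry:
\begin{equation}\label{identity}
\E_i[(Y_h+hF_h)\Zc_i]=\int_0^h\psi(s)\,\E_i[Lu+sL\bar f]\,ds+\int_0^hs\,\E_i[\G\bar f\,\Zc_i]\,ds .
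\end{equation}
By \eqref{dynkin}, $\E_i[Lu]$ is within $As^2/2$ of its tangent at $s=0$, and $\E_i[L\bar f]$ is within $As$ of its value at $s=0$. So $\E_i[Lu+sL\bar f]$ is within $\frac32Ah^2$ of an affine function of $s$ whose value at $0$ is $Z_0$. By \eqref{moments}, the first integral in \eqref{identity} is therefore within $3Ah^2$ of $Z_0$.

By \eqref{ito}, the increment of $\G\bar f$ over $[0,s]$ has conditional root mean square at most $A\sqrt h+Bh$. By \eqref{bessel}, the second integral is therefore at most $Ah^2+Bh^{5/2}$ in norm.
\end{proof}

Discarding $r_i$ and $\rho_i$ yields the scheme of \cite{CM}, with the first of our corrections. We abbreviate $f^\pi_i=f(t_i,X_{t_i},Y^\pi_i,Z^\pi_i)$.

\medskip
\noindent$\bullet$ \textbf{Initialization.} Under (C2), set $Y^\pi_n=\Phi(X_T)$ and $Z^\pi_n=L\Phi(X_T)$. Under (C1), take one Euler step:
\[
Z^\pi_{n-1}=\delta_n^{-1}\,\E_{n-1}[\Phi(X_T)(W_T-W_{t_{n-1}})],\qquad Y^\pi_{n-1}=\E_{n-1}[\Phi(X_T)]+\delta_nf^\pi_{n-1}.
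\]
$\bullet$ \textbf{Backward induction.}
\begin{equation}\label{scheme}
\begin{split}
&Z^\pi_i=\E_i\big[(Y^\pi_{i+1}+\delta_{i+1}f^\pi_{i+1})\Zc_i\big],\\
&Y^\pi_i=\E_i\big[Y^\pi_{i+1}+\tfrac12\delta_{i+1}(f^\pi_i+f^\pi_{i+1})\big].
\end{split}
\end{equation}

\begin{thm}\label{main}
Assume (A), (B), and (C1) or (C2). There is a constant $C$, depending only on $d$, $K$ and an upper bound for $\Lambda$, such that almost surely
\[
\Ec_j\le C\,\E_j[\Ec_{n-1}]+C\sum_{i=j+1}^{n-1}\delta_i^5M_i^2,\qquad 0\le j\le n-2 .
\]
In particular,
\begin{equation}\label{mean}
\max_{0\le i\le n-2}\E[\Ec_i]\le C\,\E[\Ec_{n-1}]+C\sum_{i=1}^{n-1}\delta_i^5M_i^2 .
\end{equation}
\end{thm}

\begin{proof}
Fix $j$ and write $\|U\|=\E_j[|U|^2]^{1/2}$. Set
\[
e_i=Y_{t_i}-Y^\pi_i,\qquad z_i=Z_{t_i}-Z^\pi_i,\qquad g_i=F_{t_i}-f^\pi_i,\qquad\eta_i=e_i+\tfrac12\delta_ig_i ,
\]
so that $|g_i|\le K(|e_i|+|z_i|)$. We measure the error at $t_i$ by
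\begin{equation}\label{N}
N_i=\big(\|\eta_i\|^2+\|\tfrac12\delta_ig_i\|^2\big)^{1/2},\qquad\text{which satisfies}\quad\tfrac1{\sqrt2}\|e_i\|\le N_i\le\|e_i\|+\delta_i\|g_i\| .
\end{equation}
Let $j\le i\le n-2$, $h=\delta_{i+1}$ and $M=M_{i+1}$. Comparing \eqref{scheme} with the definitions of $r_i$ and $\rho_i$, we get
\begin{equation}\label{erroreq}
e_i=\E_i[\eta_{i+1}]+\tfrac h2g_i+r_i,\qquad z_i=\E_i\big[(\eta_{i+1}+\tfrac h2g_{i+1})\Zc_i\big]+\rho_i .
\end{equation}
By Pythagoras' theorem, $N_{i+1}^2=p^2+q^2$, where
\[
p=\|\E_i[\eta_{i+1}]\|,\qquad q=\big(\|\eta_{i+1}-\E_i[\eta_{i+1}]\|^2+\|\tfrac h2g_{i+1}\|^2\big)^{1/2}.
\]
The first equation in \eqref{erroreq} involves $p$, and the second involves $q$. Indeed, Lemma \ref{local} and \eqref{bessel} with $U'=\E_i[\eta_{i+1}]$ give
\begin{equation}\label{ez}
\|e_i\|\le p+\tfrac h2\|g_i\|+h^3M,\qquad\|z_i\|\le3q/\sqrt h+4h^2M .
\end{equation}
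Since $Kh<1$, it follows that $\|g_i\|\le2K(p+3q/\sqrt h+5h^2M)$. Now $\delta_i+h=\sqrt{\lambda_ih}\le\lambda_i$, so \eqref{N} and \eqref{ez} yield
\[
\begin{split}
N_i&\le p+(\delta_i+h)\|g_i\|+h^3M\\
&\le(1+2K\lambda_i)\,p+6K\sqrt{\lambda_i}\,q+11K\sqrt{\lambda_i}\,h^{5/2}M\\
&\le e^{20K^2\lambda_i}N_{i+1}+11K\sqrt{\lambda_i}\,h^{5/2}M .
\end{split}
\]
The last step is the Cauchy--Schwarz inequality in $\R^2$, together with $(1+2K\lambda)^2+36K^2\lambda\le e^{40K^2\lambda}$.

Iterate this bound and apply Cauchy--Schwarz to the resulting sum. With $S=(\sum_{i=j+1}^{n-1}\delta_i^5M_i^2)^{1/2}$, we obtain
\[
\max_{j\le i\le n-1}N_i\le e^{20K^2\Lambda}\big(N_{n-1}+11K\sqrt\Lambda\,S\big).
\]
This proves the theorem, because \eqref{N} and \eqref{ez} give
\[
N_{n-1}\le2\|e_{n-1}\|+K\sqrt{\Lambda\delta_n}\,\|z_{n-1}\|,\qquad |e_j|+\sqrt{\delta_{j+1}}\,|z_j|\le\sqrt2N_j+3N_{j+1}+4S .\qedhere
\]
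\end{proof}

\section{Rate of convergence}\label{sec:rate}

We now express $M_i$ through the quantity that appears in \eqref{printed}, and then treat graded partitions. In this section $C$ may depend on $T$, the $V_j$, $f$ and $\Phi$.

Let $P_t$ be the semigroup of $X$. We use the classical bounds obtained under (A) by differentiating the flow of $X$ and the Bismut--Elworthy--Li formula \cite{EL}: for $0<t\le T$ and $0\le k\le4$,
\begin{equation}\label{semigroup}
\|DP_t\phi\|_{C^k}\le C\|D\phi\|_{C^k},\qquad\|DP_t\phi\|_{C^k}\le Ct^{-1/2}\|\phi\|_{C^k}.
\end{equation}
For $k=0$ the second bound holds for every bounded Borel function $\phi$. We also need the following form of the chain rule.

\begin{lemma}\label{count}
Let $t<T$ and $R\ge1$, and suppose that $\|D^{k+1}u(t,\cdot)\|_\infty\le C_0R^k$ for $0\le k\le4$. Then at time $t$, with $C$ depending also on $C_0$,
\[
|\G Lu|\le CR,\qquad|\G^2Lu|+|\G L\bar f|+|L\G\bar f|\le CR^3,\qquad|\G^2\bar f|+\|\bar f(t,\cdot)\|_{C^4}\le CR^4 .
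\]
\end{lemma}

\begin{proof}
Consider polynomials in the spatial derivatives of $u$ of positive order, in the $V_j$ and their derivatives, and in $f$ and its derivatives evaluated at $(t,x,u,Lu)$. Give degree $k$ to the entries of $D^{k+1}u$, and degree $0$ to the other factors. A polynomial of degree at most $k\le4$ is then $O(R^k)$.

The function $\bar f$ has degree $0$, and a spatial derivative raises the degree by at most one. By \eqref{pde}, $\partial_tD^ku$ has degree at most $k+1$. So $\partial_t$, and hence $\G$, raises the degree by at most two. Finally, $\G Lu=(\G L-L\G)u-L\bar f$ has degree at most one, because the commutator contains only spatial derivatives of orders one and two. All three claims follow.
\end{proof}

\begin{cor}\label{nodes}
Under the assumptions of Theorem \ref{main},
\[
\max_{0\le i\le n-2}\E[\Ec_i]\le C\,\E[\Ec_{n-1}]+C\sum_{i=1}^{n-1}\delta_i^5\Big(1+\max_{\|\alpha\|=4,5}\|L^\alpha u(t_i,\cdot)\|_\infty^2\Big),
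\]
where $C$ depends on the partition only through an upper bound for $\Lambda$.
\end{cor}

\begin{proof}
Put $R(t)=(1+\|D^5u(t,\cdot)\|_\infty)^{1/4}$. Apply the Landau--Kolmogorov inequality $\|D^kv\|_\infty\le C\|v\|_\infty^{1-k/4}\|D^4v\|_\infty^{k/4}$ to the bounded function $v=Du$. It shows that Lemma \ref{count} holds with $R=R(t)$. For $t\le t_i$ we have $u(t,\cdot)=P_{t_i-t}u(t_i,\cdot)+\int_t^{t_i}P_{s-t}\bar f(s,\cdot)\,ds$, so \eqref{semigroup} gives
\[
R(t)^4\le CR(t_i)^4+C\int_t^{t_i}\frac{R(s)^4}{\sqrt{s-t}}\,ds .
\]
Multiply by $e^{\mu t}$ and take the supremum over $t\le t_i$. Since
\begin{equation}\label{gamma}
\int_0^\infty s^{-1/2}e^{-\mu s}\,ds\le2\mu^{-1/2},
\end{equation}
the integral is absorbed by the left side for a large fixed $\mu$. Thus $R(t)\le CR(t_i)$, and so $M_i\le CR(t_i)^4$.

By ellipticity, each $\partial_{x_k}$ is a combination of $L^1,\dots,L^d$ with coefficients in $C_b^\infty$. Hence
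\[
R(t_i)^4\le C\max_{\|\alpha\|=5}\|L^\alpha u(t_i,\cdot)\|_\infty+CR(t_i)^3 .
\]
It follows that $M_i\le C(1+\max_{\|\alpha\|=5}\|L^\alpha u(t_i,\cdot)\|_\infty)$, which we insert in \eqref{mean}.
\end{proof}

Corollary 3.4 of \cite{CM} asserts the rate $1/n^2$ in mean square on the partitions below, for $\beta\ge5$. It puts no factor $\delta_{i+1}$ in front of the error of $Z$, although the proof given there retains that factor. To remove it we unroll the recursion and use a weakly singular Gronwall argument, in the spirit of Gobet and Turkedjiev \cite{GT}.

\begin{cor}\label{rate}
Assume (A), (B) and (C1), and let $t_i=T(1-(1-i/n)^\beta)$ with $\beta>4$. There is a constant $C$, independent of $n$, such that almost surely
\[
\max_{0\le i\le n-1}\big(|Y_{t_i}-Y^\pi_i|+|Z_{t_i}-Z^\pi_i|\big)\le\frac C{n^2}.
\]
\end{cor}

\begin{proof}
Write $\tau_i=T-t_i$. Then $\delta_n=Tn^{-\beta}$ and, for $1\le i\le n-1$,
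\begin{equation}\label{mesh}
\delta_{i+1}\le\delta_i\le C\delta_{i+1},\qquad\tau_{i-1}\le2^\beta\tau_i,\qquad\delta_i\le Cn^{-1}\tau_i^{1-1/\beta}.
\end{equation}
In particular $\Lambda\le C$. Theorem \ref{reg} and Lemma \ref{count}, with $R^2=T/(T-t)$, give
\[
|\G Lu|\le C(T-t)^{-1/2},\qquad A_i\le C\tau_i^{-3/2},\qquad M_i\le C\tau_i^{-2}.
\]

\emph{The Euler step.} Since $f$ is bounded, \eqref{fbsde} shows that $|e_{n-1}|\le C\delta_n$, and that $Z^\pi_{n-1}$ is within $C\sqrt{\delta_n}$ of $\delta_n^{-1}\int_{t_{n-1}}^T\E_{n-1}[Z_s]\,ds$. By \eqref{dynkin} and the bound on $\G Lu$, the integrand is within $C\sqrt{\delta_n}$ of $Z_{t_{n-1}}$. So $|z_{n-1}|\le C\sqrt{\delta_n}\le Cn^{-2}$.

\emph{The error of $Y$.} By \eqref{mesh},
\[
\sum_{i=1}^{n-1}\delta_i^5M_i^2\le\frac C{n^4}\sum_{i=1}^{n-1}\delta_i\tau_{i-1}^{-4/\beta}\le\frac C{n^4}\int_0^T\tau^{-4/\beta}\,d\tau .
\]
Theorem \ref{main} therefore gives $|e_i|\le Cn^{-2}$ for all $i$.

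\emph{The error of $Z$.} If $k>i$ and $U=\phi(X_{t_k})$ is bounded, then
\begin{equation}\label{smooth}
|\E_i[U\Zc_i]|\le C(t_k-t_i)^{-1/2}\|U\|_\infty .
\end{equation}
When $t_k-t_{i+1}\le\delta_{i+1}$, this is \eqref{bessel} with $U'=0$. Otherwise put $\varphi=P_{t_k-t_{i+1}}\phi$, replace $U$ by $\varphi(X_{t_{i+1}})$, and take $U'=\varphi(X_{t_i})$. The claim then follows from \eqref{semigroup} and $\E_i[|X_{t_{i+1}}-X_{t_i}|^2]\le C\delta_{i+1}$.

By \eqref{erroreq}, $\eta_k=\E_k[\eta_{k+1}]+\frac12(\delta_k+\delta_{k+1})g_k+r_k$. Hence, for $i\le n-2$,
\[
z_i=\rho_i+\E_i\Big[\Big(e_{n-1}+\sum_{k=i+1}^{n-2}r_k+\sum_{k=i+1}^{n-1}\theta_{ik}\,g_k\Big)\Zc_i\Big]
\]
with deterministic coefficients $0\le\theta_{ik}\le2\delta_k$. By the Markov property, $e_k$, $r_k$ and $g_k$ are functions of $X_{t_k}$. They are bounded, so \eqref{smooth} applies to each term, and $z_i$ is bounded.

Lemma \ref{local} and \eqref{mesh} give $|\rho_i|\le Cn^{-2}$ and $|r_k|\le Cn^{-2}\delta_k\tau_{k-1}^{-1/2}$. The $r_k$ thus contribute at most
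\[
\frac C{n^2}\int_{t_i}^T\frac{ds}{\sqrt{(s-t_i)(T-s)}}\le\frac C{n^2},
\]
and $e_{n-1}$ contributes at most $C\sqrt{\delta_n}$. Since $|g_k|\le Cn^{-2}+K|z_k|$, we arrive at
\[
\|z_i\|_\infty\le\frac C{n^2}+C\sum_{k=i+1}^{n-1}\frac{\delta_k\|z_k\|_\infty}{\sqrt{t_k-t_i}},\qquad0\le i\le n-1 .
\]
Multiply by $e^{\mu t_i}$ and maximize over $i$. The sum $\sum_k\delta_k(t_k-t_i)^{-1/2}e^{-\mu(t_k-t_i)}$ is at most the integral in \eqref{gamma}, so the last term is again absorbed for a large fixed $\mu$.
\end{proof}

\section{Necessity of the corrections}\label{sec:ex}

Each example below consists of one fixed equation and a family of partitions with mesh tending to zero. We take $d=1$, $T=1$ and $X=W$.

\begin{exa}[The coefficient of the driver]
Let $\Phi=\sin$, and let $f\in C_b^\infty$ depend only on $z$, with $f(z)=z$ on $[-2,2]$. Then $u(t,x)=e^{-(1-t)/2}\sin(x+1-t)$. Take equal steps $h=1/n$ and the initialization for (C2). Use $h/2$ in the first line of \eqref{scheme}, as printed in \cite{CM}.

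Let $\iota=\sqrt{-1}$ and $\xi_i=\exp(\iota W_{t_i}-(1-t_i)/2)$. Then $\E_i[\xi_{i+1}]=\xi_i$, and Gaussian integration by parts gives $\E_i[\xi_{i+1}\Zc_i]=\iota\xi_i$. By induction, $Y^\pi_i=\operatorname{Im}(a_i\xi_i)$ and $Z^\pi_i=\operatorname{Im}(b_i\xi_i)\in[-2,2]$ for $i<n$, where
\[
a_i=(1+\iota h/2)^2(1+\iota h)^{n-1-i},\qquad b_i=\iota(1+\iota h/2)(1+\iota h)^{n-1-i}.
\]
The exact solution has coefficients $e^{\iota(1-t_i)}$ and $\iota e^{\iota(1-t_i)}$. Hence $\Ec_{n-1}=O(h^3)$, and the right sides of \eqref{printed} and \eqref{mean} are $O(h^3)$. But $a_0=e^\iota(1+h/2+O(h^2))$, so $\Ec_0\ge\frac14h^2\sin^21-O(h^3)$.
\end{exa}

The other two examples use the corrected scheme, with $\Phi=0$ and the Euler initialization, and they share a construction. Any $u\in C_b^\infty([0,1]\times\R)$ with $u(1,\cdot)=0$ solves \eqref{pde} for the driver
\[
f(t,x,y,z)=-\G u(t,x)+\sin(z-\partial_xu(t,x)),
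\]
and then $g_i=\sin z_i$. Let $h_k,\varepsilon_k$ decrease to $0$ so fast that the intervals $I_k=[1-\varepsilon_k-h_k,1-\varepsilon_k]\subset(0,1)$ are disjoint. Choose smooth cutoffs $\chi_k(t)$ with disjoint supports in $(0,1)$, equal to $1$ near $I_k$. Given $v_k\in C_b^\infty$, the function $u=\sum_kc_k\chi_kv_k$ is of the above kind if $c_k\in(0,1]$ decreases fast enough.

We take $[t_{n-2},t_{n-1}]=I_k$ and divide $[0,t_{n-2}]$ into equal steps whose length tends to zero. This leaves $\Ec_{n-1}$ and $\Ec_{n-2}$ unchanged, and in the limit only the term $i=n-1$ remains in the sums in \eqref{printed} and \eqref{mean}. We now drop the index $k$.

\begin{exa}[The derivative term]
Take $\varepsilon=h$, so that $\Lambda\le4$, and $v=(1-\varepsilon-t)^3$. Then $\Ec_{n-1}=0$ and $e_{n-2}=-ch^3/2$. The only nonzero $L^\alpha u$ with $\|\alpha\|=4,5$ is $\partial_t^2u$, and it vanishes at $t_{n-1}$. So \eqref{printed} fails for every $C$. Taking the supremum over the step would not repair it, since the sum would then be $36c^2h^7$, against $\Ec_{n-2}=c^2h^6/4$.
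\end{exa}

\begin{exa}[The dependence on the partition]
Take $\varepsilon=h^3$ and $v=(1-t)\sin\omega x$. Fix $h$ and let $\omega\to0$. The symbol $\approx$ will mean equality up to a term with root mean square $O(c\omega^2)$, uniformly in $c\le1$. Both $M_{n-1}$ and $\max_{\|\alpha\|=4,5}\|L^\alpha u(t_{n-1},\cdot)\|_\infty$ are $O(c\omega^2)$. The Euler step has $Z^\pi_{n-1}=0$, so
\[
z_{n-1}\approx g_{n-1}\approx c\omega\varepsilon,\qquad e_{n-1}\approx c\omega\varepsilon^2 .
\]
Then \eqref{erroreq} gives $z_{n-2}\approx0$ and $e_{n-2}\approx c\omega(\varepsilon^2+h\varepsilon/2)$. Choose $\omega$ small enough in terms of $h$, before $c$ is chosen. The left sides of \eqref{printed} and \eqref{mean} are then at least $c^2\omega^2h^2\varepsilon^2/4$, and the right sides are at most $2Cc^2\omega^2\varepsilon^3$. This forces $C\ge1/(8h)$, which is unbounded as $k\to\infty$.

This example concerns \eqref{printed} and \eqref{mean}. We do not claim that the dependence on $\Lambda$ is necessary in the weaker bound of Corollary \ref{nodes}.
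\end{exa}

\end{document}
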